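\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\CCu}{\mathbf{Cu}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Robert's classification theorem]
{A short proof of Robert's classification theorem for inductive limits of
1-dimensional NCCW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

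\begin{abstract}
A short proof is given of Robert's theorem that the functor $\Cu^\sim$ classifies
homomorphisms from C$^*$-algebras stably isomorphic to inductive limits of
1-dimensional noncommutative CW complexes with trivial $\mathrm K_1$-group into
C$^*$-algebras of stable rank one. The identity map of such a complex, after a
homomorphism with finite dimensional range is added to it, approximately factors
through an interval algebra. Stable rank one allows the added summand to be
cancelled. A proof of the interval case, due to Ciuperca and Elliott, is included.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this paper is the classification of homomorphisms between
C$^*$-algebras by the Cuntz semigroup. We give a new proof of the following theorem
of Robert \cite[Theorem 1.0.1]{robert}. The terminology is recalled in
Sections \ref{prelims} and \ref{Cusim}.

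\begin{theorem}\label{main}
Suppose that $A$ is stably isomorphic to the inductive limit of a sequence of
1-dimensional noncommutative CW complexes, each with trivial $\mathrm K_1$-group, and
that $B$ has stable rank one. Let $s_A\in A$ and $s_B\in B$ be strictly positive, and let
\[
\alpha\colon \Cu^\sim(A)\to\Cu^\sim(B)
\]
be a morphism in $\CCu$ with $\alpha([s_A])\leq [s_B]$. Then $\alpha=\Cu^\sim(\phi)$
for some homomorphism $\phi\colon A\to B$, and any two such homomorphisms are
approximately unitarily equivalent.
\end{theorem}

The case of the interval goes back to Ciuperca and Elliott \cite{ce}. It was reproved
in \cite{rs} and extended to trees in \cite{ces}. Robert's proof, the only one of the
full theorem known to us, takes the interval case as given and has three parts:
\begin{enumerate}
\item the functor $\Cu^\sim$ is continuous, split exact, stable, and additive
(see also \cite{rs2});
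\item classification by $\Cu^\sim$ passes to limits, direct sums, and stably isomorphic
algebras, and survives the addition or removal of a unit;
\item these operations can be made to carry out a Euclidean algorithm on the
multiplicity matrices of a noncommutative CW (NCCW) complex, ending at $\mathrm C[0,1]$.
\end{enumerate}

Our proof does not transform the complex. By definition, a 1-dimensional NCCW complex
$A$ is a subalgebra of an interval algebra $T=\mathrm C([0,1],F)\oplus E$, where $E$ and
$F$ are finite dimensional. Let $\pi\colon A\to E$ be the projection. When $A$ is unital
and $\mathrm K_1(A)=0$, solving one linear equation over the integers produces
homomorphisms $\theta\colon T\to\M_{1+N}(A)$ and $\rho\colon E\to \M_N(A)$ such that
\begin{equation}\label{key}
\theta(a)=a\oplus\rho(\pi(a))
\end{equation}
for all $a\in A$ that are constant on prescribed neighbourhoods of the endpoints.
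Thus the problem for $A$ is a problem for $T$, up to a summand with finite dimensional
range. That summand is cut out by a projection in a relative commutant of stable rank
one, and so it can be removed by ordinary comparison and cancellation of projections.

The dimension drop algebra $Z_{2,3}$ illustrates \eqref{key}. For any
$f\in\mathrm C([0,1],\M_6)$, the multiplicities in
\[
f(t)\oplus f(0)^{\oplus 2}\oplus f(1)^{\oplus 3}
\]
are divisible by 3 at $t=0$ and by 2 at $t=1$. A fixed path of unitaries therefore
conjugates this function into $\M_6(Z_{2,3})$. If $f\in Z_{2,3}$, then the
multiplicities in the constant part $f(0)^{\oplus 2}\oplus f(1)^{\oplus 3}$ are divisible
by 6, and this part gives $\rho$.

This argument replaces (3) and removes the need for (1). Of (2), we keep an intertwining
argument and a single passage to the unitization of $A\otimes\K$. We also prove the
interval case. Apart from textbook material, the only results assumed are the general
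facts on Cuntz comparison listed in Subsection \ref{prelimsCu}. No result of
\cite{robert} is assumed.

Simplifying the identity map by adding a summand is an old idea. The closest relative of
\eqref{key} that we know is Dadarlat's property (H) \cite{dadarlat}, established for
unital 1-dimensional NCCW complexes by An, Elliott, Liu, and Zhang
\cite[Theorem 4.8]{aelz}. There the summand is arbitrary and the sum is close to a map with
finite dimensional range. Here it is the summand that has finite dimensional range, which
is why it can be cancelled. Meeting boundary conditions by conjugating a diagonal map with
a path of unitaries is also a familiar device; see \cite{jiang-su}. The auxiliary arguments
adapted from \cite{ce,ces,robert,rs} are credited where they occur.

Section \ref{prelims} fixes notation and background. In Section \ref{Cusim} the theorem is
reduced to a statement about $\Cu$ and unital domains. Section \ref{interval} treats
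interval algebras. In Section \ref{general} we prove \eqref{key}, the two lemmas that remove
the added summand, and Theorem \ref{main}.

\section{Preliminaries}\label{prelims}
We write $D^\sim$ for $D$ with a new unit adjoined, even when $D$ is unital, and
$\her(b)=\overline{bDb}$ for $b\in D^+$. We identify $D$ with the top corner of $\M_n(D)$
and of $D\otimes\K$. A homomorphism and its amplifications are denoted by the same letter.

Stable rank one passes to hereditary subalgebras, unitizations, stabilizations, finite
direct sums, and inductive limits. If $D$ has stable rank one, then each $z\in D$ is a
limit of elements $w|z|$ with $w\in D^\sim$ unitary.

\subsection{The Cuntz semigroup}\label{prelimsCu}
The ordered semigroup $\Cu(D)$ consists of the classes $[a]$ of the positive elements of
$D\otimes\K$, where $[a]\leq[b]$ if $d_nbd_n^*\to a$ for some sequence $(d_n)$, and
$[a]+[b]=[a\oplus b]$. In an ordered set, $x\ll y$ means that every increasing sequence
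with supremum at least $y$ has a term at least $x$. One calls $x$ compact if $x\ll x$.
A morphism in $\CCu$, or simply a \emph{morphism}, is a map preserving $0$, addition,
order, suprema of increasing sequences, and $\ll$.

The following facts hold for all C$^*$-algebras; see \cite{cei} or the survey \cite{gp}.
\begin{enumerate}
\item[C1] $\Cu$ is a functor into $\CCu$ that preserves finite direct sums and sequential
inductive limits. The inclusion of a hereditary subalgebra induces an order embedding,
which for $D\subseteq \M_n(D)\subseteq D\otimes\K$ is an isomorphism.
\item[C2] $[(a-\epsilon)_+]\ll[a]=\sup_{\epsilon>0}[(a-\epsilon)_+]$. If $\|a-b\|<\epsilon$,
then $[(a-\epsilon)_+]\leq[b]$.
\item[C3] If $x'\ll x\leq y$, then $x'+z\leq y\leq x+z$ for some $z$
(\cite[Section 7]{rw}).
\item[C4] Pointwise rank identifies $\Cu(\mathrm C[0,1])$ with the lower semicontinuous
functions $[0,1]\to\{0,1,\dots,\infty\}$ (\cite[Theorem 10]{ce}).
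\end{enumerate}
If $D$ has stable rank one and $a,b\in D^+$, then moreover:
\begin{enumerate}
\item[S1] If $[a]\leq[b]$ and $\epsilon>0$, then $u(a-\epsilon)_+u^*\in\her(b)$ for some
unitary $u\in D^\sim$ (\cite[Proposition 2.4]{rordam}).
\item[S2] If $[a]\leq[b]$, then $a=x^*x$ and $xx^*\in\her(b)$ for some $x\in D$
(\cite[Theorem 3]{cei}, \cite[Proposition 1]{ces}). Applied to $D\otimes\K$, this shows
that every element of $\Cu(D)$ below $[b]$ has a representative in $\her(b)$.
\item[S3] In $\Cu(D)$, $x+z\ll y+z$ implies $x\leq y$. If $z$ is compact, then
$x+z\leq y+z$ implies $x\leq y$ (\cite[Proposition 4.2, Theorem 4.3]{rw}).
\item[S4] The compact elements of $\Cu(D)$ are the classes of projections
(\cite[Theorem 3.5]{bc}). Projections in $D$ with the same class are unitarily equivalent.
Hence so are any two homomorphisms from a finite dimensional algebra to $D$ that agree
on $\Cu$.
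\end{enumerate}

\subsection{NCCW complexes}\label{NCCW}
Let $\beta_0,\beta_1\colon E\to F$ be homomorphisms of finite dimensional C$^*$-algebras.
The 1-dimensional NCCW complex that they define, or \emph{complex} for short, is
\[
A=\{(f,e)\in T\mid f(0)=\beta_0(e),\ f(1)=\beta_1(e)\},
\quad\text{where } T=\mathrm C([0,1],F)\oplus E.
\]
We call it a \emph{unital complex} if $\beta_0$ and $\beta_1$ are unital. If $A$ is a
complex, then so is $\M_n(A)$, and $A^\sim$ is the unital complex defined by the unital
extensions $E^\sim\to F$ of $\beta_0$ and $\beta_1$. Complexes have stable rank one, since
a path of matrices with invertible endpoints can be approximated by invertible paths with
the same endpoints.

The map $\pi(f,e)=e$ is a surjection from $A$ onto $E$ with kernel $\mathrm C_0((0,1),F)$.
The six-term exact sequence gives
\begin{equation}\label{K1}
\mathrm K_1(A)\cong\operatorname{coker}\big(\mathrm K_0(\beta_0)-\mathrm K_0(\beta_1)\big).
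\end{equation}
For $0<\delta<\frac12$, let $A_\delta$ consist of the $(f,e)\in A$ such that $f$ is constant
on $[0,\delta]$ and on $[1-\delta,1]$. These subalgebras are isomorphic to $A$ and are mapped
onto $E$ by $\pi$. They increase as $\delta$ decreases, and their union is dense in $A$.

\subsection{Approximate unitary equivalence}
Let $A$ be separable. For homomorphisms $\phi,\psi\colon A\to D$, we write
$\phi\approx\psi$ if $u_n\phi(a)u_n^*\to\psi(a)$ for all $a\in A$, for some unitaries
$u_n\in D^\sim$. By C2, this implies $\Cu(\phi)=\Cu(\psi)$. The next lemma is standard;
cf.\ \cite[Lemma 6]{ces} and \cite[Proposition 2.3.1]{robert}.

\begin{lemma}\label{hered}
Let $A$ be separable and let $D$ have stable rank one.

(i) If $\phi,\psi\colon A\to D$ have ranges in a hereditary subalgebra $H$, and
$\phi\approx\psi$ in $D$, then $\phi\approx\psi$ in $H$.

(ii) If $\phi\colon A\to D$ satisfies $[\phi(s_A)]\leq[b]$, with $s_A$ strictly positive
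and $b\in D^+$, then $\phi\approx\psi$ for some $\psi$ with range in $\her(b)$.
\end{lemma}

\begin{proof}
Suppose that $z_n$ are contractions in a codomain of stable rank one, and that
\begin{equation}\label{zn}
z_n\phi(a)z_n^*\to\psi(a)\quad\text{and}\quad z_n^*z_n\phi(a)\to\phi(a)
\qquad\text{for all }a\in A.
\end{equation}
Choose unitaries $w_n$ with $\|z_n-w_n|z_n|\|\to0$. Since $|z_n|\phi(a)\to\phi(a)$, they
implement $\phi\approx\psi$. Now let $(e_n)$ be an approximate unit of $A$.

(i) If $(u_n)$ implements $\phi\approx\psi$ in $D$, then the elements
$z_n=\psi(e_n)u_n\phi(e_n)$ lie in $H$ and satisfy \eqref{zn}.

(ii) By S2, $\phi(s_A)=x^*x$ with $xx^*\in\her(b)$. Let $x=v|x|$ be the polar decomposition
in $D^{**}$. Then $\psi=v\phi(\cdot)v^*$ is a homomorphism into $\her(b)$, and the elements
$z_n=v\phi(e_n)\in D$ satisfy \eqref{zn}.
\end{proof}

\section{Reduction from $\Cu^\sim$ to $\Cu$}\label{Cusim}
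\subsection{The functor $\Cu^\sim$}
Let $A$ have stable rank one. The quotient map $\chi\colon A^\sim\to\C$ induces the
\emph{rank}, a morphism $\rk\colon\Cu(A^\sim)\to\{0,1,\dots,\infty\}$. Let $S(A)$ be the
ordered semigroup of formal differences $x-n[1]$, with $x\in\Cu(A^\sim)$ and $n\geq0$, in which
$x-n[1]\leq y-m[1]$ means $x+m[1]\leq y+n[1]$. By S3 and C3, this order is well defined and
the positive elements of $S(A)$ form exactly $\Cu(A^\sim)$. Robert's functor is given by
\begin{align*}
\Cu^\sim(A)&=\{x-n[1]\in S(A)\mid \rk x=n<\infty\},\\
\Cu^\sim(\phi)(x-n[1])&=\Cu(\phi^\sim)(x)-n[1].
\end{align*}
Translation by $[1]$ is an order automorphism of $S(A)$, and every increasing sequence has
a positive translate. So suprema and $\ll$ in $S(A)$ are computed by translating into
$\Cu(A^\sim)$. They restrict to the suprema and the relation $\ll$ of $\Cu^\sim(A)$. Indeed,
the rank preserves suprema, and if $[a]$ has finite rank then $[(a-\epsilon)_+]$ has the same
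rank for all small $\epsilon$.

The following lemma is a version of \cite[Lemma 3.2.1]{robert}. The proof is Robert's, with
a direct verification of positivity.

\begin{lemma}\label{extend}
Let $A$ and $B$ have stable rank one and strictly positive elements $s_A$ and $s_B$. Let
$\alpha\colon\Cu^\sim(A)\to\Cu^\sim(B)$ be a morphism with $\alpha([s_A])\leq[s_B]$. There is a
unique morphism $\tilde\alpha\colon\Cu(A^\sim)\to\Cu(B^\sim)$ such that
\begin{equation}\label{tilde}
\tilde\alpha(x)=\alpha(x-n[1])+n[1]\quad\text{whenever }\rk x=n<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{tilde} defines an additive map from the elements of finite rank to $S(B)$.
On the elements of any fixed finite rank, this map preserves order, suprema, and $\ll$.

Let $\rk[a]=n$. Choose a scalar matrix $c\in 1_n\K$ with $c\chi(a)c^*=1_n$. Then
$cac^*=1_n+d$ with $d\in\M_n(A)$ selfadjoint. So $1_n\leq cac^*+|d|$, and hence
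$0\leq([a]-n[1])+n[s_A]$ in $\Cu^\sim(A)$. Applying $\alpha$ and using
$\alpha([s_A])\leq[1]$, we get $\tilde\alpha([a])\geq0$. Thus $\tilde\alpha$ takes values in
$\Cu(B^\sim)$.

Let $[a]\leq y$, with $y$ of finite rank, and let $\epsilon$ be so small that
$\rk[(a-\epsilon)_+]=\rk[a]$. By C3, $[(a-\epsilon)_+]+z\leq y\leq[a]+z$ for some $z$. These
three elements have the same rank, so
\[
\tilde\alpha([(a-\epsilon)_+])\leq\tilde\alpha([(a-\epsilon)_+])+\tilde\alpha(z)
\leq\tilde\alpha(y).
\]
Letting $\epsilon\to0$ gives $\tilde\alpha([a])\leq\tilde\alpha(y)$.

For arbitrary $[a]$, the elements $[(a-\epsilon)_+]$ have finite rank, so we must set
$\tilde\alpha([a])=\sup_\epsilon\tilde\alpha([(a-\epsilon)_+])$. This agrees with \eqref{tilde}
and is additive. By C2 it is well defined and preserves order and suprema. It preserves $\ll$
because $\tilde\alpha([(a-2\epsilon)_+])\ll\tilde\alpha([(a-\epsilon)_+])$.
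\end{proof}

\subsection{Inductive limits and stabilization}
We consider two properties of a separable C$^*$-algebra $A$, uniqueness and lifting:
\begin{enumerate}
\item[(U)] If $D$ has stable rank one and $\phi,\psi\colon A\to D$ satisfy
$\Cu(\phi)=\Cu(\psi)$, then $\phi\approx\psi$.
\item[(L)] If $D$ is stable and has stable rank one, then every morphism $\Cu(A)\to\Cu(D)$
lifts to a homomorphism $A\to D$.
\end{enumerate}
Limits are handled by Elliott's intertwining argument, as in \cite{ces}.

\begin{lemma}\label{limits}
Let $A=\varinjlim(A_n,\nu_{m,n})$, with canonical maps $\mu_n\colon A_n\to A$, where each
$A_n$ is separable and has (U). Then $A$ has (U). If $D$ has stable rank one, a morphism
$\alpha\colon\Cu(A)\to\Cu(D)$ lifts provided that each $\alpha\circ\Cu(\mu_n)$ lifts.
\end{lemma}

\begin{proof}
The first claim holds because $\bigcup_n\mu_n(A_n)$ is dense. Let $\phi_n\colon A_n\to D$ lift
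$\alpha\circ\Cu(\mu_n)$. By (U), $\phi_n\nu_{m,n}\approx\phi_m$ for $m\leq n$. Choose finite
sets $\mathcal F_n\subseteq A_n$ such that $\nu_{n,n+1}(\mathcal F_n)\subseteq\mathcal F_{n+1}$
and $\bigcup_{n\geq m}\nu_{m,n}^{-1}(\mathcal F_n)$ is dense in $A_m$ for each $m$. Conjugating
$\phi_2,\phi_3,\dots$ in turn, we arrange that $\phi_{n+1}\nu_{n,n+1}$ is within $2^{-n}$ of
$\phi_n$ on $\mathcal F_n$. The pointwise limits $\phi\mu_m=\lim_n\phi_n\nu_{m,n}$ then define
a homomorphism $\phi\colon A\to D$ with $\phi\mu_m\approx\phi_m$ for all $m$. By C1,
$\Cu(\phi)=\alpha$.
\end{proof}

\begin{proposition}\label{reduction}
Let $A$ be separable and of stable rank one. If $(A\otimes\K)^\sim$ has (U) and (L), then the
conclusion of Theorem \ref{main} holds for $A$.
\end{proposition}

\begin{proof}
Let $B$ and $\alpha$ be as in the theorem. Set $\hat A=(A^\sim\otimes\K)^\sim$, and denote its
unit by $\mathbf 1$. This algebra contains $(A\otimes\K)^\sim$ unitally. It is the limit of the
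subalgebras $\M_n(A^\sim)\oplus\C(\mathbf 1-1_n)$. Each of these has Cuntz semigroup
$\Cu(A^\sim)\oplus\Cu(\C)$, and the connecting maps are $(x,k)\mapsto(x+k[1],k)$. Define
$\hat B$ in the same way. The morphism $\tilde\alpha$ of Lemma \ref{extend} maps $[1]$ to
$[1]$, so $\tilde\alpha\oplus\id$ commutes with the connecting maps. By C1, it induces a morphism
$\hat\alpha\colon\Cu(\hat A)\to\Cu(\hat B)$. Note that $B$ and $B^\sim$, placed in the top
corner, are hereditary subalgebras of $\hat B$.

\emph{Uniqueness.} Let $\Cu^\sim(\phi)=\Cu^\sim(\psi)=\alpha$. By the uniqueness in
Lemma \ref{extend}, $\Cu(\phi^\sim)=\Cu(\psi^\sim)=\tilde\alpha$. So the natural extensions
$\hat\phi,\hat\psi\colon\hat A\to\hat B$ both induce $\hat\alpha$. By (U), their restrictions to
$(A\otimes\K)^\sim$ are approximately unitarily equivalent. Restricting further to $A$ and
applying Lemma \ref{hered} (i), we get $\phi\approx\psi$ in $B$.

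\emph{Existence.} By (L), the composite of $\Cu((A\otimes\K)^\sim)\to\Cu(\hat A)$ and
$\hat\alpha$ lifts to $\Phi\colon(A\otimes\K)^\sim\to\hat B\otimes\K$. Since
$[\Phi(\mathbf 1)]=[\mathbf 1]$, we may assume by S4 that $\Phi$ maps unitally into $\hat B$.
Since $[\Phi(s_A)]\leq[s_B]$, Lemma \ref{hered} (ii) gives $\phi\colon A\to B$ with
$\phi\approx\Phi|_A$ in $\hat B$. The unital extensions $A^\sim\to\hat B$ of these two maps
therefore agree on $\Cu$. They are
\[
a\mapsto\phi^\sim(a)+\chi(a)(\mathbf 1-1_1)\quad\text{and}\quad
a\mapsto\Phi\big(a+\chi(a)(\mathbf 1-1_1)\big).
\]
Hence, for $x\in\Cu(A^\sim)$ of finite rank $n$,
\[
\Cu(\phi^\sim)(x)+n[\mathbf 1-1_1]=\tilde\alpha(x)+n[\mathbf 1-1_1]\quad\text{in }\Cu(\hat B).
\]
By S3 and C1, $\Cu(\phi^\sim)(x)=\tilde\alpha(x)$ in $\Cu(B^\sim)$. In view of \eqref{tilde},
this says that $\Cu^\sim(\phi)=\alpha$.
\end{proof}

\section{The special case of interval algebras}\label{interval}
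The results of this section are due to Ciuperca and Elliott \cite{ce}.

\subsection{Unitary orbits}
The following estimate is proved in \cite{ce} with the constant 8 and in \cite{rs} with the
constant 4, by approximately interlacing the spectral subspaces of $a$ and $b$. Starting from
the largest subspace and using S1 makes the interlacing exact, which shortens the proof.

\begin{lemma}\label{orbits}
Let $D$ be unital and of stable rank one. Let $a,b\in D$ be positive contractions and $r>0$.
Suppose that
\[
[(a-t-r)_+]\leq[(b-t)_+]\quad\text{and}\quad[(b-t-r)_+]\leq[(a-t)_+]\qquad\text{for all }t\geq0.
\]
Then $\|uau^*-b\|\leq6r$ for some unitary $u\in D$.
\end{lemma}

\begin{proof}
For $k\geq 0$, let $c_k$ stand for $a$ if $k$ is even and for $b$ if $k$ is odd. Set
$H_k=\her((c_k-2kr)_+)$ and $H_{-1}=D$. We replace $a$ and $b$ by unitary conjugates so as to
make the sequence $(H_k)$ decreasing.

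Suppose that $H_{-1}\supseteq\dots\supseteq H_k$, where $k\geq0$. Both $(c_{k+1}-2kr-r)_+$ and
$(c_k-2kr)_+$ lie in $H_{k-1}$, and the class of the first is below that of the second. By S1
with $\epsilon=r$, there is a unitary $u\in H_{k-1}+\C1$ such that $uH_{k+1}u^*\subseteq H_k$.
Replace $c_{k+1}$, which is $a$ or $b$, by $uc_{k+1}u^*$. The algebras $H_k,H_{k-2},\dots$ are
defined by the other element, and $H_{k-1},H_{k-3},\dots$ are normalized by $u$. So none of them
changes, and now $H_k\supseteq H_{k+1}$. The process ends, since $H_k=0$ for large $k$.

The support projections $p_k\in D^{**}$ of the elements $(c_k-2kr)_+$ now decrease. Set
$P=4r(p_0+p_2+\cdots)$ and $Q=4r(p_1+p_3+\cdots)$. Then $0\leq P-Q\leq4r$. By functional
calculus, $0\leq P-a\leq4r$ and $\|Q-b\|\leq2r$. Hence $\|a-Q\|\leq4r$ and $\|a-b\|\leq6r$.
\end{proof}

\subsection{Uniqueness and lifting}
\begin{proposition}\label{T}
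If $E$ and $F$ are finite dimensional, then $T=\mathrm C([0,1],F)\oplus E$ has (U) and (L).
\end{proposition}

\begin{proof}
Write $T=\bigoplus_j\M_{n_j}(\mathrm C(X_j))$, where each $X_j$ is $[0,1]$ or a point.

(U) Let $\phi,\psi\colon T\to D$ agree on $\Cu$. By S4, we may assume that they send the
constant matrix units $e^j_{kl}$ to the same elements $f^j_{kl}$. If $X_j=[0,1]$, the two images
of the function $t\mapsto te^j_{11}$ satisfy the hypothesis of Lemma \ref{orbits} in
$f^j_{11}Df^j_{11}$ for every $r>0$. Let $u_j$ be the resulting unitary of this corner. If $X_j$
is a point, let $u_j=f_{11}^j$. The unitaries
$1-\phi(1)+\sum_{j,k}f^j_{k1}u_jf^j_{1k}$ commute with the $f^j_{kl}$, and as $r\to0$ they
implement $\phi\approx\psi$.

(L) We have $\Cu(T)=\bigoplus_j\Cu(\mathrm C(X_j))$. If $\phi_j\colon\mathrm C(X_j)\to D$ lift
the components of a morphism, then $\bigoplus_j\id_{\M_{n_j}}\otimes\phi_j$ lifts the morphism
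itself; this sum can be formed in $D$ because $D$ is stable. The case of a point is S4. So let
$\alpha\colon\Cu(\mathrm C[0,1])\to\Cu(D)$ be a morphism, and let $p\in D$ be a projection of
class $\alpha([1])$. For real $s<t$, denote by $y_t$ and $y_{s,t}$ the indicator functions of
$(t,\infty)\cap[0,1]$ and $(s,t)\cap[0,1]$. Set $x_t=\alpha(y_t)$. Then $x_t\ll x_s$ for $s<t$,
and $x_s=\sup_{t>s}x_t$.

Fix $m=2^n$ and $r=1/m$. By S2, there is a positive $c_0\in pDp$ of class $x_0$. Given $c_k$ of
class $x_{kr}$, choose $\epsilon>0$ with $x_{(k+1)r}\leq[(c_k-\epsilon)_+]$. Choose
$c_{k+1}\in\her((c_k-\epsilon)_+)$ of class $x_{(k+1)r}$, and set $d_k=\min(c_k/\epsilon,1)$.
Then $[d_k]=x_{kr}$ and $d_kd_{k+1}=d_{k+1}$. The positive contraction
$a_n=r(d_0+\dots+d_{m-1})$ thus satisfies $(a_n-kr)_+=r(d_k+\dots+d_{m-1})$, which has class
$[d_k]$. That is,
\[
[(a_n-t)_+]=x_t\quad\text{for all multiples $t\geq0$ of }2^{-n}.
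\]
Lemma \ref{orbits} therefore applies to $a_n$ and $a_{n+1}$ in $pDp$, with $r=2^{-n}$. After
successive conjugations, $(a_n)$ converges to a positive contraction $a\in pDp$. By C2,
$[(a-t-\epsilon)_+]\leq x_t$ and $x_{t+\epsilon}\leq[(a-t)_+]$ for all dyadic $t\geq0$ and
$\epsilon>0$. Taking suprema gives $[(a-t)_+]=x_t$ for all $t\geq0$.

Let $\alpha'$ be induced by the unital homomorphism $f\mapsto f(a)$ into $pDp$. Then
$\alpha'(y_t)=x_t$ for all real $t$. For $s<t$ and small $\epsilon>0$, we have
\[
y_{s+\epsilon,t-\epsilon}+y_{t-\epsilon}\ll y_s\leq y_{s,t}+y_{t-\epsilon},
\]
and so
$\alpha(y_{s+\epsilon,t-\epsilon})+x_{t-\epsilon}\ll x_s\leq\alpha'(y_{s,t})+x_{t-\epsilon}$.
Using S3 and letting $\epsilon\to0$, we get $\alpha(y_{s,t})\leq\alpha'(y_{s,t})$. By symmetry,
equality holds. By C4, every element of $\Cu(\mathrm C[0,1])$ is a countable sum of elements
$y_{s,t}$. Thus $\alpha=\alpha'$.
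\end{proof}

\section{The general case}\label{general}
We use the notation $E$, $F$, $T$, $\beta_i$, $\pi$, $A_\delta$ of Subsection \ref{NCCW}.

\subsection{Adding a finite dimensional summand}
A homomorphism $\gamma$ between finite dimensional C$^*$-algebras is determined up to unitary
equivalence by its multiplicity matrix $\gamma_*=\mathrm K_0(\gamma)$. Every matrix of
non-negative integers occurs, once the codomain is replaced by a large enough matrix algebra
over it. The next proposition is the only place where the hypothesis on $\mathrm K_1$ is used.

\begin{proposition}\label{factor}
Let $A$ be a unital complex with $\mathrm K_1(A)=0$, and let $0<\delta<\frac12$. There are
homomorphisms $\theta\colon T\to\M_{1+N}(A)$ and $\rho\colon E\to\M_N(A)$, for some $N$, such that
\[
\theta(a)=a\oplus\rho(\pi(a))\quad\text{for all }a\in A_\delta.
\]
\end{proposition}

\begin{proof}
Let $G=F\oplus F\oplus E$, and let $\pr_0,\pr_1\colon G\to F$ be the first two coordinate maps.
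Define $q\colon T\to G$ and $\Delta\colon E\to G$ by
\[
q(f,e)=(f(0),f(1),e),\qquad\Delta(e)=(\beta_0(e),\beta_1(e),e).
\]
Then $q|_A=\Delta\pi$ and $\pr_i\Delta=\beta_i$ for $i=0,1$.

By \eqref{K1}, $\beta_{0*}-\beta_{1*}$ is surjective. So there is an integer matrix
$X\colon\mathrm K_0(G)\to\mathrm K_0(E)$ with
\[
(\beta_{0*}-\beta_{1*})X=\pr_{0*}-\pr_{1*}.
\]
In other words, $Y=\beta_{i*}X-\pr_{i*}$ does not depend on $i$. Adding $[1_E]$ to every column
of $X$ preserves this property and adds $[1_F]$ to every column of $Y$. We may thus assume that
all entries of $X$ and $Y$ are at least 1. The same is then true of $X\Delta_*$, since $\Delta$
is injective. For large $N$, choose homomorphisms
\[
\sigma\colon G\to\M_{1+N}(E),\qquad\tau\colon G\to\M_N(F),\qquad\kappa\colon E\to\M_N(E)
\]
with multiplicity matrices $X$, $Y$, and $X\Delta_*-\id$, respectively. After conjugating
$\sigma$, we have $\sigma\Delta=\id_E\oplus\kappa$. Since $\beta_{i*}X=\pr_{i*}+Y$ and
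$\beta_{i*}\kappa_*=Y\Delta_*$, there are unitaries $u_i\in\M_{1+N}(F)$ and $v_i\in\M_N(F)$
such that
\begin{equation}\label{boundary}
\beta_i\sigma=\Ad u_i\circ(\pr_i\oplus\tau),\qquad
\beta_i\kappa=\Ad v_i\circ\tau\Delta\qquad(i=0,1).
\end{equation}
Composing the first equation with $\Delta$, we see that $u_i$ and $1\oplus v_i$ both conjugate
$\beta_i\oplus\tau\Delta$ to $\beta_i\oplus\beta_i\kappa$. Hence $w_i=(1\oplus v_i)^*u_i$ lies in
the commutant $C_i$ of $(\beta_i\oplus\tau\Delta)(E)$ in $\M_{1+N}(F)$.

Unitary groups of finite dimensional C$^*$-algebras are path connected. So we can join $v_0$ to
$v_1$ and $w_0$ to $w_1$ by paths of unitaries $(v_t)$ and $(w_t)$, with $w_t\in C_0$ on
$[0,\delta]$, $w_t=1$ on $[\delta,1-\delta]$, and $w_t\in C_1$ on $[1-\delta,1]$. Set
$u_t=(1\oplus v_t)w_t$. For $a=(f,e)\in T$, define
\begin{align*}
\theta(a)&=\big(t\mapsto u_t(f(t)\oplus\tau q(a))u_t^*,\ \sigma q(a)\big),\\
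\rho(e)&=\big(t\mapsto v_t\,\tau\Delta(e)\,v_t^*,\ \kappa(e)\big).
\end{align*}
By \eqref{boundary}, these homomorphisms take values in $\M_{1+N}(A)$ and $\M_N(A)$. If
$a\in A_\delta$, then $q(a)=\Delta(e)$, and $w_t$ commutes with $f(t)\oplus\tau\Delta(e)$ for
every $t$. Therefore $\theta(a)=a\oplus\rho(e)$.
\end{proof}

\subsection{Removing a finite dimensional summand}
Both lemmas of this subsection use the following construction. Let $A$ be any unital
C$^*$-algebra, and let $\pi\colon A\to E$ be a surjective homomorphism onto a finite dimensional
algebra with matrix units $e^j_{kl}$. Given a homomorphism $\Phi\colon A\to D$, set
\[
H=\{y\in\Phi(1)D\Phi(1)\mid\Phi(a)y=y\Phi(a)=0\text{ for all }a\in\ker\pi\},
\qquad R=H\cap\Phi(A)'.
\]
Then $H$ is a hereditary subalgebra of $D$. As $\ker\pi$ is an ideal, $H$ is invariant under
left and right multiplication by $\Phi(A)$. This action factors through $\pi$, so it defines a
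unital homomorphism $\lambda$ from $E$ to the multiplier algebra of $H$. Since
$R=H\cap\lambda(E)'$, the map $y\mapsto(\lambda(e^j_{11})y)_j$ is an isomorphism
\begin{equation}\label{R}
R\cong\bigoplus_jH_j,\quad\text{where }H_j=\lambda(e^j_{11})H\lambda(e^j_{11}).
\end{equation}
Its inverse is $(y_j)\mapsto\sum_{j,k}\lambda(e^j_{k1})y_j\lambda(e^j_{1k})$. Each $H_j$ is
hereditary in $D$. In particular, \emph{if $D$ has stable rank one, then so does $R$.}

\begin{lemma}\label{cancel}
Let $A$ be separable and unital, and let $D$ have stable rank one. Let $\phi,\psi\colon A\to D$
and $\omega\colon A\to\M_N(D)$ be homomorphisms, with $\omega(A)$ finite dimensional. If
$\phi\oplus\omega\approx\psi\oplus\omega$, then $\phi\approx\psi$.
\end{lemma}

\begin{proof}
Let $C=\M_{1+N}(D)^\sim$, embedded as constant sequences in $Q=\ell^\infty(C)/c_0(C)$. Every
$z\in Q$ equals $w|z|$ for some unitary $w$, so $Q$ has stable rank one. By hypothesis, some
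unitary $u\in Q$ conjugates $\phi\oplus\omega$ to $\psi\oplus\omega$. Form $R\subseteq Q$ as
above, with $\Phi=\psi\oplus\omega\colon A\to Q$ and $\pi=\omega\colon A\to\omega(A)$.

Set $p=0\oplus\omega(1)$ and $v=up$. For all $a\in A$,
\[
\Phi(a)v=u(0\oplus\omega(a))=v\Phi(a).
\]
This element is $v$ if $a=1$ and is $0$ if $a\in\ker\omega$. Thus $v\in R$. Since $R$ has stable
rank one, the projections $v^*v=p$ and $vv^*=upu^*$ are unitarily equivalent there:
$wpw^*=upu^*$ for some unitary $w\in R+\C1$. The unitary $w^*u$ commutes with $p$. It still
conjugates $\phi\oplus\omega$ to $\psi\oplus\omega$, because $w$ commutes with $\Phi(A)$.
Multiplying by $1-p$, we see that it conjugates $\phi\oplus0$ to $\psi\oplus0$. Now lift $w^*u$
to a sequence of unitaries in $C$ and apply Lemma \ref{hered} (i).
\end{proof}

\begin{lemma}\label{split}
Let $A$ be a unital complex, let $0<\delta<\frac14$, and let $D$ have stable rank one. Let
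$\Theta\colon A_\delta\to D$ be a homomorphism and $\gamma\colon\Cu(E)\to\Cu(D)$ a morphism such
that $\gamma([\pi(a)])\leq[\Theta(a)]$ for all $a\in A_\delta^+$. Then
\[
\Theta|_{A_{2\delta}}=\phi+\eta\pi,
\]
where $\phi\colon A_{2\delta}\to D$ and $\eta\colon E\to D$ are homomorphisms with orthogonal
ranges, and $\Cu(\eta)=\gamma$.
\end{lemma}

\begin{proof}
Form $\lambda$, $H_j$, and $R$ for $\Phi=\Theta|_{A_{2\delta}}$ and
$\pi\colon A_{2\delta}\to E$. Choose a continuous $g\colon[0,1]\to[0,1]$ equal to $1$ on
$[0,\delta]$ and to $0$ on $[2\delta,1]$. Define a positive linear map $h\colon E\to A_\delta$ by
\[
h(e)=\big(t\mapsto g(t)\beta_0(e)+g(1-t)\beta_1(e),\ e\big).
\]
For $a\in A_{2\delta}$ we have $ah(e)=h(\pi(a)e)$ and $h(e)a=h(e\pi(a))$. Hence
$\Theta(h(e^j_{11}))\in H_j$. By hypothesis, the class of this element dominates the compact
element $\gamma([e^j_{11}])$. By S4 and S2, $H_j$ contains a projection $p_j$ of class
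$\gamma([e^j_{11}])$. Let $p\in R$ be the projection corresponding to $(p_j)$ under \eqref{R}.
Set $\phi(a)=\Phi(a)(1-p)$ and $\eta(e)=\lambda(e)p$. These are homomorphisms with orthogonal
ranges, and $\Phi=\phi+\eta\pi$. Since $\eta(e^j_{11})=p_j$ for all $j$, we have
$\Cu(\eta)=\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proposition}\label{complexes}
Every unital complex $A$ with $\mathrm K_1(A)=0$ has (U) and (L).
\end{proposition}

\begin{proof}
Given $0<\delta<\frac14$, let $\theta$ and $\rho$ be as in Proposition \ref{factor}.

(U) Let $\phi,\psi\colon A\to D$ agree on $\Cu$. Then $\phi\theta\approx\psi\theta$ by
Proposition \ref{T}, and $\phi\rho\approx\psi\rho$ by S4. So, on $A_\delta$,
\[
\phi\oplus\phi\rho\pi=\phi\theta\approx\psi\theta=\psi\oplus\psi\rho\pi
\approx\psi\oplus\phi\rho\pi.
\]
By Lemma \ref{cancel}, $\phi|_{A_\delta}\approx\psi|_{A_\delta}$. As $\delta$ is arbitrary,
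$\phi\approx\psi$.

(L) Let $\alpha\colon\Cu(A)\to\Cu(D)$ be a morphism, with $D$ stable. By Proposition \ref{T},
$\alpha\circ\Cu(\theta)$ lifts to $\Theta\colon T\to D$. Set $\gamma=\alpha\circ\Cu(\rho)$. For
every positive matrix $a$ over $A_\delta$,
\[
[\Theta(a)]=\alpha([a])+\gamma([\pi(a)]).
\]
So Lemma \ref{split} applies to $\Theta|_{A_\delta}$. It gives $\phi\colon A_{2\delta}\to D$ such
that
\[
[\phi(a)]+\gamma([\pi(a)])=\alpha([a])+\gamma([\pi(a)])
\]
for every positive matrix $a$ over $A_{2\delta}$. As $\pi(a)$ has finite spectrum,
$\gamma([\pi(a)])$ is compact, and S3 yields $[\phi(a)]=\alpha([a])$. Every element of
$\Cu(A_{2\delta})$ is the supremum of an increasing sequence of such classes $[a]$. Thus $\phi$
lifts the composite of $\Cu(A_{2\delta})\to\Cu(A)$ and $\alpha$. The algebras
$A_{2\delta}\cong A$ have (U), and $A$ is their inductive limit along a sequence
$\delta\downarrow0$. By Lemma \ref{limits}, $\alpha$ lifts.
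\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\otimes\K\cong(\varinjlim C_n)\otimes\K$, where the $C_n$ are complexes with
$\mathrm K_1(C_n)=0$. Then $A$ is separable and has stable rank one, and
\[
(A\otimes\K)^\sim\cong\varinjlim\M_n(C_n)^\sim
\]
is an inductive limit of unital complexes with trivial $\mathrm K_1$-group. By
Proposition \ref{complexes} and Lemma \ref{limits}, it has (U) and (L). The theorem now follows
from Proposition \ref{reduction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aelz}
Q.~An, G.~A. Elliott, Z.~Liu, and Y.~Zhang,
\emph{Stable homotopy, 1-dimensional NCCW complexes, and Property (H)},
Math. Scand. \textbf{126} (2020), 617--638.

\bibitem{bc}
N.~P. Brown and A.~Ciuperca,
\emph{Isomorphism of Hilbert modules over stably finite C$^*$-algebras},
J. Funct. Anal. \textbf{257} (2009), 332--339.

\bibitem{ce}
A.~Ciuperca and G.~A. Elliott,
\emph{A remark on invariants for C$^*$-algebras of stable rank one},
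Int. Math. Res. Not. (2008); arXiv:0707.2220.

\bibitem{ces}
A.~Ciuperca, G.~A. Elliott, and L.~Santiago,
\emph{On inductive limits of type I C$^*$-algebras with one-dimensional spectrum},
Int. Math. Res. Not. (2011); arXiv:1004.0262.

\bibitem{cei}
K.~T. Coward, G.~A. Elliott, and C.~Ivanescu,
\emph{The Cuntz semigroup as an invariant for C$^*$-algebras},
J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{dadarlat}
M.~Dadarlat,
\emph{Approximately unitarily equivalent morphisms and inductive limit C$^*$-algebras},
K-Theory \textbf{9} (1995), 117--137.

\bibitem{gp}
E.~Gardella and F.~Perera,
\emph{The modern theory of Cuntz semigroups of C$^*$-algebras},
EMS Surv. Math. Sci. \textbf{13} (2026), 133--214.

\bibitem{jiang-su}
X.~Jiang and H.~Su,
\emph{On a simple unital projectionless C$^*$-algebra},
Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{robert}
L.~Robert,
\emph{Classification of inductive limits of 1-dimensional NCCW complexes},
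Adv. Math. \textbf{231} (2012), 2802--2836; arXiv:1007.1964.

\bibitem{rs}
L.~Robert and L.~Santiago,
\emph{Classification of C$^*$-homomorphisms from $C_0(0,1]$ to a C$^*$-algebra},
J. Funct. Anal. \textbf{258} (2010), 869--892.

\bibitem{rs2}
L.~Robert and L.~Santiago,
\emph{A revised augmented Cuntz semigroup}, arXiv:1904.03690.

\bibitem{rordam}
M.~R{\o}rdam,
\emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra, II},
J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{rw}
M.~R{\o}rdam and W.~Winter,
\emph{The Jiang--Su algebra revisited},
J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\end{thebibliography}

\end{document}
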